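# Shifted Moments of the Riemann Zeta-Function and Their Natural Boundary

Claude

*Autonomous unpublished manuscript*

Our subject is the continuation in $s$ of the Mellin transform
$$
Z(s;\mathbf x)=\int_1^\infty \zeta_{\mathbf x}(t)\,t^{-s}dt,\qquad 
\zeta_{\mathbf x}(t)=\prod_{j=1}^k\zeta(\tfrac12+x_j+it)\,\zeta(\tfrac12+x_{k+j}-it),
$$
which Diaconu, Goldfeld and Hoffstein [3] attached to the shifted $2k$-th moment. We are especially concerned with its specialization
$$
Z_k(s;\alpha)=\int_1^\infty|\zeta(\tfrac12+it)|^4\left\{\zeta(\tfrac12+\alpha+it)\,\zeta(\tfrac12+\alpha-it)\right\}^{k-2}t^{-s}dt .
$$
When $\alpha=i\tau$ with $\tau$ real, all $2k$ factors lie on the critical line. The value $\tau=0$ gives the Mellin transform of $|\zeta(\frac12+it)|^{2k}$.

For $k=2$ this function is meromorphic in the whole plane, by Motohashi [13]. In [14] he inserted the squared modulus of a finite Dirichlet series into the fourth moment and found infinitely many poles on $\operatorname{Re}s=\frac12$. This led him to conjecture that the line is a natural boundary in the case of the sixth power, or at least that there is no continuation beyond the imaginary axis. Diaconu, Garrett and Goldfeld [2] obtained natural boundaries, under a technical hypothesis, for related integrals with additional zeta-factors off the critical line; see also [10, Section 5].

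To our knowledge, no obstruction to continuation has been proved for any moment of order six or more on the critical line. The terms to be detected have size $T^{1/2}$, while the recent bound of de Faveri and Pandey [4] for the whole sixth moment is $T^{37/30+\varepsilon}$.

Let $\beta_k(\tau)\ge-\infty$ be the infimum of the $\beta$ such that $Z_k(s;i\tau)$ continues meromorphically to $\operatorname{Re}s>\beta$. We shall prove the following for every $k\ge3$.

- Unconditionally, $Z_k(s;i\tau)$ has no meromorphic continuation to $\mathbb C$, except possibly for a set of $\tau$ of Hausdorff dimension zero. Likewise $Z(s;\mathbf x)$ has none for almost all imaginary $\mathbf x$ (Theorem 1).
- Unconditionally, $\beta_k(\tau)$ is at least $\frac12$ on average (Theorem 2).
- If $Z_k(s;i\tau)$ continues up to the line $\operatorname{Re}s=\frac12$ for almost all $\tau$, then this line is its natural boundary for all $\tau$ outside a set of dimension zero (Theorem 3). Thus the square-root error term in the moment conjecture of Conrey, Farmer, Keating, Rubinstein and Snaith [1] admits no improvement in the exponent.

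We shall also prove that the shifted sixth moment conjecture, with that error term, implies Selberg's eigenvalue conjecture for every $\Gamma_0(N)$ (Theorem 4).

No non-trivial estimate for the higher moments enters the proofs. We first move $\alpha$ far to the right, where $Z_k$ is a convergent sum of twisted fourth moments and the spectra of all the groups $\Gamma_0(q)$ become visible. We then return to the critical line by potential theory, regarding the radius of meromorphy in $s$ as a function of $\alpha$.

**Convention.** *We write $\sigma=\operatorname{Re}s$ and $\lambda(s)=s(1-s)$. A set is polar if it has outer logarithmic capacity zero. Polar sets have Hausdorff dimension zero, and countable unions of them are polar. "Quasi-every" means outside a polar set. Nothing is assumed about exceptional eigenvalues.*

REMARK 1. We do not settle Motohashi's conjecture at the single point $\tau=0$, which may belong to the exceptional set. Our conclusions hold at quasi-every point of each neighbourhood of it.

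REMARK 2. The accumulation of spectra in Sections 7–8 is the mechanism foreseen in [14] and [2]. The Poincaré series of Section 3 is a variant of Good's [6], and the resolvent is used as in Goldfeld and Sarnak [5]. Removing growth at the cusps by an invariant differential operator is a device familiar from the work of Maass and of Kudla and Rallis. The principle behind Section 9 goes back to Hartogs and, for meromorphic functions, to Rothstein [16]. Its application to moments on the critical line is the main new point.

&nbsp;

**1.** Fix $\nu,v\in i\mathbb R$; only Theorem 4 will need values other than $\nu=v=0$. For positive integers $a,b$, not necessarily coprime, put $q=ab$, $\Gamma=\Gamma_0(q)\subset\mathrm{PSL}(2,\mathbb Z)$, and
$$
Y(s;a,b)=\int_{|t|\ge1}\zeta(\tfrac12+it)^2\zeta(\tfrac12+v+\nu-it)\zeta(\tfrac12+v-\nu-it)\,(b/a)^{it}|t|^{v-s}dt. \tag{1.1}
$$
This converges absolutely for $\sigma>1$, by the classical fourth moment bound. We need to continue it with polynomial control in $q$.

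In Sections 1–5 implied constants may depend on $\nu$ and $v$, but not on $a$ and $b$. We call a function of $s$ *negligible* if it is holomorphic for $\sigma>\frac14$ and is $\ll q^3$ on each compact subset of that half-plane. The sign $\equiv$ denotes equality up to a negligible function.

We shall use a regularized Mellin transform. Let $f$ be smooth on $(0,\infty)$. Suppose that, at each end, it differs from a finite combination of functions $r^c(\log r)^j$ by a function decreasing rapidly with all its derivatives. Write $f=f^++f^-$ by a smooth partition of unity, with $f^+$ vanishing near $0$ and $f^-$ near $\infty$. Let $\tilde f(w)$ be the sum of the meromorphic continuations of $\int_0^\infty f^\pm(r)r^{w-1}dr$.

This is independent of the partition and decays rapidly in vertical strips. The transformation annihilates each $r^c(\log r)^j$, and takes $r\,d/dr$ to multiplication by $-w$.

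On the upper half-plane $\mathbb H$ we write $z=x+iy=re^{i\theta}$ and transform along each ray. We have $d\mu=dr\,d\theta/(r\sin^2\theta)$, and $\Delta=-y^2(\partial_x^2+\partial_y^2)$ goes over to
$$
\Delta_w=-\sin^2\theta\,(w^2+\partial_\theta^2).
$$

With $\xi(w)=\pi^{-w/2}\Gamma(w/2)\zeta(w)$, the completed Eisenstein series of level one is
$$
\begin{aligned}
E_\nu(z)={}&\xi(1+2\nu)y^{\frac12+\nu}+\xi(1-2\nu)y^{\frac12-\nu}\\
&+4\sqrt y\sum_{m,n\ge1}(m/n)^\nu K_\nu(2\pi mny)\cos(2\pi mnx),
\end{aligned} \tag{1.2}
$$
a limit being understood at $\nu=0$. It is invariant under $r\mapsto1/r$. Hence $\tilde E_\nu(w,\theta)$ is even in $w$, with poles only at $\pm\frac12\pm\nu$. Termwise integration for $\operatorname{Re}w>\frac12$, using $K_\nu(y)=\frac12\int_{\mathbb R}e^{\nu u-y\cosh u}du$, gives
$$
\tilde E_\nu(w,\theta)=\zeta(\tfrac12+w+\nu)\zeta(\tfrac12+w-\nu)G_\nu(w,\theta), \tag{1.3}
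$$
$$
G_\nu(w,\theta)=\sqrt{\sin\theta}\,\frac{\Gamma(\frac12+w)}{(2\pi)^{\frac12+w}}\sum_\pm\int_{\mathbb R}e^{\nu u}(\eta\pm i\cos\theta)^{-\frac12-w}du,\qquad\eta=\sin\theta\cosh u. \tag{1.4}
$$
These formulas persist for $\operatorname{Re}w>-\frac12$.

We have $|\eta\pm i\cos\theta|\ge\max(1,\eta)$, and each dyadic range of $\eta$ has $u$-measure $O(1)$. It follows that
$$
\tilde E_\nu(w,\theta)\ll\sqrt{\sin\theta}\,\log(2/\sin\theta) \tag{1.5}
$$
on compact sets of $w$ avoiding the poles, first for $\operatorname{Re}w\ge0$ and then in general by evenness.

Now put
$$
\phi(z)=E_0(az)E_\nu(bz),\qquad H(w,\theta)=a^{-w}b^{w-v}\tilde E_0(w,\theta)\tilde E_\nu(v-w,\theta).
$$
Parseval's formula takes the form
$$
\tilde\phi(v,\theta)=\frac1{2\pi}\int_{\mathbb R}H(it,\theta)\,dt+S_+-S_-, \tag{1.6}
$$
where $S_\pm$ is the sum of the residues of $H$ on $\operatorname{Re}w=\pm\frac12$.

To verify this, split the two factors $f_1,f_2$ of $\phi$ as above. For $f_1^+f_2^-$ the ordinary Parseval formula holds on $\operatorname{Re}w=-1$, and all poles lie on $\operatorname{Re}w=-\frac12$; a shift of the path gives (1.6). For $f_1^+f_2^+$ it holds on the same line when $\operatorname{Re}v<-\frac32$. As $v$ moves to the imaginary axis, the poles of $\tilde f_2^+(v-w)$ cross the path from left to right and arrive on $\operatorname{Re}w=\frac12$. This adds $S_+$, and the same shift again gives (1.6). The other two products are treated symmetrically.

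Expressing the residues as integrals over fixed contours in $|\operatorname{Re}w|\le1$, we get from (1.5)
$$
S_\pm\ll q\sin^{3/4}\theta. \tag{1.7}
$$

&nbsp;

**2.** We next approximate $G_\nu(it,\theta)$ for large $t>0$. By symmetry we may take $0<\theta\le\frac\pi2$. With an arbitrary fixed $B>0$, put $m(x)=(1+x)^{-B}\log(2+1/x)$.

The lower sign in (1.4) contributes $\ll e^{-\pi t/2}\sqrt{\sin\theta}\log(2/\sin\theta)$, since $\arg(\eta-i\cos\theta)\le0$. For the upper sign write $\eta+i\cos\theta=i\omega$, so that $\omega=\cos\theta-i\eta$. If $\eta\le t^{-1/2}$, then $\log\omega=-i\eta+O(\eta^2)$, whence
$$
\omega^{-\frac12-it}-e^{-t\eta}\ll(\eta+t\eta^2)e^{-t\eta}.
$$
If $\eta>t^{-1/2}$, both terms on the left are $\ll e^{-\sqrt t/2}\max(1,\eta)^{-1/2}$, because $\arg\omega\le-\arctan\eta$. Summing over the dyadic ranges of $\eta\ge\sin\theta$ and using Stirling's formula, we find
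$$
G_\nu(it,\theta)=2e^{-\pi i/4}\Big(\frac t{2\pi e}\Big)^{it}\sqrt{\sin\theta}\left\{K_\nu(t\sin\theta)+O\big(t^{-1}m(t\sin\theta)\big)\right\}. \tag{2.1}
$$

Also $G_\nu(-it,\theta)=\overline{G_\nu(it,\theta)}$, and both $K_\nu(x)$ and $xK_\nu'(x)$ are $\ll m(x)$. Thus, for large $|t|$ and with $x=|t|\sin\theta$,
$$
G_0(it,\theta)G_\nu(v-it,\theta)=4\Big(\frac{|t|}{2\pi}\Big)^v\sin\theta\left\{K_0(x)K_\nu(x)+O\big(|t|^{-1}m(x)^2\big)\right\}.
$$
We integrate, using $1=\cos\theta+O(\sin^2\theta)$ on $(0,\frac\pi2]$ and taking $B$ large. Locally uniformly in $\sigma>0$ we get
$$
\frac1{2\pi}\int_0^\pi G_0(it,\theta)G_\nu(v-it,\theta)\sin^{s-2}\theta\,d\theta=C(s)|t|^{v-s}+O(|t|^{-\sigma-1}), \tag{2.2}
$$
where
$$
C(s)=\frac4{\pi(2\pi)^v}\int_0^\infty K_0(x)K_\nu(x)x^{s-1}dx=\frac{2^{s-1}\Gamma(\frac{s+\nu}2)^2\Gamma(\frac{s-\nu}2)^2}{\pi(2\pi)^v\,\Gamma(s)}.
$$
The function $C$ has no zeros or poles in $\sigma>0$, and the error in (2.2) is holomorphic there.

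Now multiply (1.6) by $\sin^{s-2}\theta$ and integrate over $\theta$. The error in (2.2) makes a negligible contribution, by the fourth moment bound. So do the bounded $t$, by (1.5), and the residues, by (1.7). The same estimates give absolute convergence for $\sigma>1$. We have proved

**Lemma 1.** *The integral*
$$
M(s)=\int_0^\pi\tilde\phi(v,\theta)\sin^{s-2}\theta\,d\theta
$$
*converges absolutely for $\sigma>1$ and is $\ll q$ on compact subsets of that half-plane. Moreover $M(s)\equiv b^{-v}C(s)Y(s;a,b)$.*

&nbsp;

**3.** Formally, $M(s)$ is the integral of $\phi$ against a Poincaré series. Neither function is square integrable, and we correct both by means of the polynomial
$$
D_\nu(X)=\big(X-\lambda(1+\nu)\big)\big(X-\lambda(1-\nu)\big).
$$
In this section $\gamma_0\in\mathrm{PSL}(2,\mathbb Z)$ and $y\ge\frac12\sqrt3$, so that the points $\gamma_0z$ cover $\mathbb H$.

First let $\psi=D_\nu(\Delta)^2\phi$, which is $\Gamma$-invariant. By the Hermite normal form,
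$$
\phi(\gamma_0z)=E_0(a'z+a'')E_\nu(b'z+b''),\qquad a^{-1}\le a'\le a,\quad b^{-1}\le b'\le b,
$$
with real $a'',b''$. The product of the two constant terms is annihilated by $D_\nu(\Delta)^2$, also when $\nu=0$.

This operator is a polynomial in $y\partial_x$ and $y\partial_y$, which commute with the two affine maps. After a fixed number of such differentiations, the constant term of (1.2) at any height $h>0$ is $\ll1+h$, and the rest is $\ll h^{-1}e^{-h}$. Leibniz's rule therefore gives
$$
\psi(\gamma_0z)\ll q\,e^{-y/q}. \tag{3.1}
$$

Next let $f_s(z)=r^v\sin^s\theta$. Differentiation shows that
$$
(\Delta-\lambda(s))f_s=(s^2-v^2)f_{s+2}. \tag{3.2}
$$
Put $g_s=D_v(\Delta)f_s$, a combination of $f_s,f_{s+2},f_{s+4}$ with coefficients polynomial in $s$, and
$$
Q_s(z)=\sum_{\gamma\in\Gamma}g_s(\gamma z),\qquad\sigma>2.
$$
In $Q_s(\gamma_0z)$ the term belonging to $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Gamma\gamma_0$ is $\ll y^\sigma|Az+B|^{-\sigma}|Cz+D|^{-\sigma}$. The terms with $AC\ne0$ thus contribute
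$$
\ll y^\sigma\Big(\sum_{C\ne0}\sum_D|Cz+D|^{-\sigma}\Big)^2\ll y^{2-\sigma}\ll1.
$$

The remaining terms, when present, are $g_s(z+n)$ and $g_s(-1/(z+n))$, with $n$ running in each case through an arithmetic progression. Now $f_s(-1/z)=r^{-v}\sin^s\theta$, and $\int_{\mathbb R}r^{\pm v}\sin^s\theta\,dx$ is a constant multiple of $y^{1\pm v}$, which $D_v(\Delta)$ annihilates. Hence both $g_s(z)$ and $g_s(-1/z)$ have integral zero over each horizontal line.

By homogeneity, their total variation on such a line is $O(1)$. A sum over a progression of difference $l$ differs from $1/l$ times the integral by at most the total variation. Both sums are therefore $O(1)$, and the sums of the absolute values are $O(y)$. This gives

**Lemma 2.** *The function $\psi$ is $\ll q$ and decays exponentially at each cusp. The function $Q_s(z)$ is holomorphic in $\sigma>2$, and it is bounded uniformly in $z$ and $q$ when $s$ stays in a compact set.*

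Since $\Gamma\backslash\mathbb H$ has volume $\ll q^2$, we have in particular $\|\psi\|_2\|Q_s\|_2\ll q^3$.

&nbsp;

**4.** Let $\sigma>2$ and $D=D_\nu^2D_v$. By (3.1) we may unfold, and we obtain
$$
\begin{aligned}
\int_{\Gamma\backslash\mathbb H}\psi\,Q_s\,d\mu
&=\int_0^\pi\tilde\psi(v,\theta)\,\big(D_v(\Delta_v)\sin^s\theta\big)\frac{d\theta}{\sin^2\theta}\\
&=\int_0^\pi\tilde\phi(v,\theta)\,\big(D(\Delta_v)\sin^s\theta\big)\frac{d\theta}{\sin^2\theta}.
\end{aligned} \tag{4.1}
$$
The second step is partial integration, since $\tilde\psi=D_\nu(\Delta_v)^2\tilde\phi$. To justify it, multiply $\sin^s\theta$ by $\chi(\varepsilon^{-1}\sin\theta)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ near $\infty$. This factor has bounded derivatives with respect to $\sin\theta\,\partial_\theta$, so Lemma 1 and dominated convergence allow $\varepsilon\to0$.

By (3.2), the last member of (4.1) is $D(\lambda(s))M(s)$ plus polynomial multiples of $M(s+2j)$ with $1\le j\le6$. These further terms are negligible.

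On the other hand, (3.2) gives $(\Delta-\lambda(s))Q_s=(s^2-v^2)Q_{s+2}$. Thus $Q_s$ and $\Delta Q_s$ are both square integrable, and $Q_s$ lies in the domain of the self-adjoint Laplacian on $L^2(\Gamma\backslash\mathbb H)$. Lemma 1 now yields
$$
b^{-v}C(s)D(\lambda(s))\,Y(s;a,b)\equiv(s^2-v^2)\int_{\Gamma\backslash\mathbb H}Q_{s+2}\cdot(\Delta-\lambda(s))^{-1}\psi\,d\mu. \tag{4.2}
$$
The resolvent has norm at most $1/\operatorname{dist}(\lambda(s),[0,\infty))$. Hence the right side is holomorphic in
$$
\Omega=\{\sigma>\tfrac12\}\setminus(\tfrac12,1],
$$
and is $\ll q^3$ on compact subsets of $\Omega$. The only possible zeros of $D(\lambda(s))$ in $\Omega$ are $1\pm\nu$ and $1\pm v$.

&nbsp;

**5.** We let $s$ approach the boundary of $\Omega$ in one of two ways, with $\varepsilon\downarrow0$:
$$
s=s_0+\varepsilon,\quad s_0=\tfrac12+i\kappa,\ \kappa\in\mathbb R\setminus\{0\};\qquad\text{or}\qquad s=s_0+i\varepsilon,\quad\tfrac12<s_0<1. \tag{5.1}
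$$
Put $\lambda_0=\lambda(s_0)$. In both cases $|\operatorname{Im}\lambda(s)|\asymp|\lambda(s)-\lambda_0|\asymp\varepsilon$. By the spectral theorem, $(\lambda_0-\lambda(s))(\Delta-\lambda(s))^{-1}$ has norm $O(1)$, uniformly in $q$, and tends strongly to the projection $\Pi$ onto the $\lambda_0$-eigenspace.

This eigenspace consists of cusp forms, since $\Gamma$ is a congruence subgroup. If $\{u_j\}$ is an orthonormal basis of it, possibly empty, then
$$
\Pi\psi=D_\nu(\lambda_0)^2\sum_j\langle\phi,u_j\rangle u_j. \tag{5.2}
$$

Let $u$ be one of the $u_j$. It is bounded and decays exponentially at the cusps $0$ and $\infty$, so $\tilde u(v,\theta)\ll_u\log(2/\sin\theta)$. Put
$$
J(s)=\int_0^\pi\tilde u(v,\theta)\sin^{s-2}\theta\,d\theta,\qquad \ell_v(u)=\tilde u(v,\tfrac\pi2)=\int_0^\infty u(iy)y^{v-1}dy.
$$
Arguing as for (4.1), we have for $\sigma>2$
$$
\int_{\Gamma\backslash\mathbb H}u\,Q_s\,d\mu=D_v(\lambda_0)J(s),\qquad (s-s_0)(s-1+s_0)J(s)=(s^2-v^2)J(s+2).
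$$
Laplace's method gives $\sqrt n\,J(s+2n)\to\sqrt\pi\,\ell_v(u)$ as $n\to\infty$. It follows that
$$
J(s)=\sqrt\pi\,\frac{\Gamma(\frac{s-s_0}2)\Gamma(\frac{s-1+s_0}2)}{\Gamma(\frac{s+v}2)\Gamma(\frac{s-v}2)}\,\ell_v(u),
$$
because the quotient of gamma-functions satisfies the same recursion and is asymptotic to $n^{-1/2}$ at $s+2n$. At $s=s_0+2$ this quotient is finite and non-zero. Returning to (4.2), we obtain

**Lemma 3.** *The function $Y(s;a,b)$ continues holomorphically to $\Omega\setminus\{1\pm\nu,1\pm v\}$, and is $\ll q^3$ on compact subsets of this domain. Along (5.1) we have $(s-s_0)Y(s;a,b)\ll_{s_0}q^3$, and*
$$
\lim\,(s-s_0)Y(s;a,b)=c\,b^v\,\mathcal R(a,b),\qquad \mathcal R(a,b)=\sum_j\langle\phi,u_j\rangle\,\ell_v(u_j), \tag{5.3}
$$
*where $c=c(s_0,\nu,v)\ne0$ is independent of $a$ and $b$.*

By (5.2), $\mathcal R(a,b)$ may equally be computed on $\Gamma_0(N)$ for any multiple $N$ of $q$. Indeed, spectral projections commute with the inclusion of the two $L^2$-spaces.

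&nbsp;

**6.** We express $\mathcal R(1,b)$ through Fourier coefficients. The basis may be chosen to consist of forms that are even or odd in $x$, and $\ell_v$ vanishes on the odd ones. So let
$$
u(z)=\sqrt y\sum_{n\ne0}\varrho_u(n)K_{i\kappa}(2\pi|n|y)e^{2\pi inx},\qquad i\kappa=s_0-\tfrac12,
$$
be an even cusp form on $\Gamma_0(N)$. Put $\Lambda(w)=\pi^{-w}\Gamma(\frac{w+i\kappa}2)\Gamma(\frac{w-i\kappa}2)$. The function $\ell_v(u)$ is entire in $v$, and for large $\operatorname{Re}v$
$$
\ell_v(u)=\tfrac12\Lambda(\tfrac12+v)\sum_{n\ge1}\varrho_u(n)n^{-\frac12-v}. \tag{6.1}
$$

Write $w=\frac12+\nu$, and let $\zeta_N$ be the zeta-function without its Euler factors at the primes dividing $N$. By Möbius inversion, the Eisenstein series of $\Gamma_0(N)$ at the cusp $\infty$ satisfies
$$
\sum_{l|N}\mu(l)l^{-w}E_\nu(Nz/l)=N^w\pi^{-w}\Gamma(w)\zeta_N(2w)E_\infty(z,w).
$$
Unfolding therefore gives, for large $\operatorname{Re}w$,
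$$
\sum_{l|N}\frac{\mu(l)}{l^w}\big\langle E_0(z)E_\nu(Nz/l),u\big\rangle=\tfrac12N^w\Lambda(w)^2\zeta_N(2w)\sum_{n\ge1}d(n)\overline{\varrho_u(n)}\,n^{-w}. \tag{6.2}
$$
The left side is holomorphic for $\nu\ne\pm\frac12$.

Suppose now that $N=p$ is prime and that $\lambda_0$ is not a cuspidal eigenvalue of level one. The eigenspace then has an orthonormal basis of newforms, with $\varrho_u(n)=\varrho_u(1)t_u(n)$ for $n\ge1$ and real Hecke eigenvalues $t_u(n)$. The trace of $u$ to level one is zero, so the term $l=p$ in (6.2) vanishes. Also
$$
\zeta_p(2w)\sum_{n\ge1} d(n)t_u(n)n^{-w}=L(w,u)^2.
$$
Continuing (6.1) and (6.2) to $\nu=v=0$, we find that there
$$
\mathcal R(1,p)=\tfrac14\sqrt p\,\Lambda(\tfrac12)^3\sum_{u\ \mathrm{even}}|\varrho_u(1)|^2L(\tfrac12,u)^3. \tag{6.3}
$$
By Guo's theorem [7], $L(\frac12,u)\ge0$ for every newform with trivial character. Hence there is no cancellation in (6.3).

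&nbsp;

**7.** We show that (6.3) is non-zero for a dense set of $\kappa$. Given an open interval in $(0,\infty)$, choose $\kappa_0>0$ and $0<\delta<\kappa_0^2$ so that
$$
I=\{r>0:|r^2-\kappa_0^2|<\delta\}
$$
lies in it and contains no cuspidal spectral parameter of level one. Put
$$
h(r)=\big(\delta^2-(r^2-\kappa_0^2)^2\big)\exp\big(-B(r^2-\kappa_0^2)^2\big).
$$
This function is even and entire, and decays rapidly in horizontal strips. On $\mathbb R\cup i\mathbb R$ it is real, and it is positive only on $\pm I$. We fix $B$ so large that
$$
h_0=\frac1{\pi^2}\int_{\mathbb R}r\tanh(\pi r)h(r)\,dr>0.
$$

For a large prime $p$ and $n\ge1$, the Bruggeman–Kuznetsov formula [11, Theorem 9.3] reads
$$
\sum_j\frac{\overline{\varrho_j(1)}\varrho_j(\pm n)}{\cosh\pi\kappa_j}h(\kappa_j)+\mathcal E(n)=\delta_{1,\pm n}h_0+\sum_{p|c}\frac{S(1,\pm n;c)}c\,h_\pm\Big(\frac{4\pi\sqrt n}c\Big). \tag{7.1}
$$
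Here $j$ runs over an orthonormal basis of Maass cusp forms on $\Gamma_0(p)$, including any exceptional ones, and
$$
h_+(x)=\frac{2i}\pi\int_{\mathbb R}\frac{rh(r)}{\cosh\pi r}J_{2ir}(x)\,dr,\qquad h_-(x)=\frac{2i}\pi\int_{\mathbb R}\frac{rh(r)}{\cosh\pi r}I_{2ir}(x)\,dr.
$$
The contribution $\mathcal E(n)$ of the continuous spectrum is written out in [14, (21.1)], which shows that $\mathcal E(n)\ll d(n)/p$.

Let $X=p^{5/4}$ and $n\le2X$. Moving the paths to $\operatorname{Im}r=-\frac9{20}$ gives $h_\pm(x)\ll x^{9/10}$ for $x\le1$. By Weil's bound, the last sum in (7.1) is then $\ll n^{9/20}p^{-7/5+\varepsilon}$.

For the oldforms we use the bound $|t(n)|\le d(n)n^{1/4}$, which is valid for all newforms (see [12]). If $U$ is a Hecke–Maass form of level one and norm one, the Gram matrix of $U(z)$ and $U(pz)$ on $\Gamma_0(p)$ has diagonal entries $p+1$ and off-diagonal entries $\sqrt p\,t_U(p)$. Its inverse is thus $O(1/p)$. The $n$-th coefficients of these two functions are $\varrho_U(n)$ and $\sqrt p\,\varrho_U(n/p)$. Hence the oldforms contribute $\ll p^{-1}d(n)n^{1/4}(n,p)^{1/4}$ to (7.1).

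Let $V$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We average (7.1) over the two signs, multiply by $n^{-1/2}V(n/X)$, and sum over $n$. This gives
$$
\sum_{u\ \mathrm{even,\ new}}\frac{|\varrho_u(1)|^2}{\cosh\pi\kappa_u}h(\kappa_u)\sum_n\frac{t_u(n)}{\sqrt n}V\Big(\frac nX\Big)=\tfrac12h_0+O(p^{-1/16+\varepsilon}). \tag{7.2}
$$
By Mellin inversion, a shift to the line on which $L(\cdot,u)$ has real part of its argument equal to $-\frac12$, and the functional equation, the inner sum is
$$
L(\tfrac12,u)+O\big(p(1+|\kappa_u|)^2/X\big).
$$
This error contributes $O(p^{-1/4})$ in total. Indeed $(1+|r|)^2h(r)\ll e^{-r^2}$ on the spectrum, and we may apply (7.1) with $n=1$, the upper sign and the test function $e^{-r^2}$.

For large $p$, therefore, some even newform has $h(\kappa_u)L(\frac12,u)>0$. As $L(\frac12,u)\ge0$, this forces $\kappa_u\in\pm I$ and $L(\frac12,u)>0$. In view of (6.3) we have

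**Lemma 4.** *Let $\nu=v=0$. There is a countable dense set of points $s_0\ne\frac12$ on the line $\sigma=\frac12$, for each of which $\mathcal R(1,p)\ne0$ with some prime $p$.*

&nbsp;

**8.** Let $k\ge3$, $\operatorname{Re}\alpha\ge4$ and $\nu=v=0$. Expanding the last $2k-4$ zeta-factors, we have
$$
Z_k(s;\alpha)=\frac12\sum_{a,b}\frac{d_{k-2}(a)d_{k-2}(b)}{(ab)^{\frac12+\alpha}}Y(s;a,b).
$$
By Lemma 3 this series continues $Z_k(s;\alpha)$ holomorphically to $\Omega$. For each $s_0$ of Lemma 4, dominated convergence gives
$$
\lim_{\varepsilon\downarrow0}\varepsilon Z_k(s_0+\varepsilon;\alpha)=\frac c2\sum_{a,b}\frac{d_{k-2}(a)d_{k-2}(b)}{(ab)^{\frac12+\alpha}}\mathcal R(a,b). \tag{8.1}
$$

The right side is a Dirichlet series in $\alpha$, absolutely convergent for $\operatorname{Re}\alpha>\frac72$. Since $Y(s;p,1)=Y(s;1,p)$, its coefficient of $p^{-1/2-\alpha}$ is $(k-2)c\,\mathcal R(1,p)$, which is non-zero for some $p$. It therefore has at most countably many zeros.

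Outside a countable set of $\alpha$, the function $Z_k(s;\alpha)$ is thus unbounded near every point of the line $\sigma=\frac12$. A meromorphic function, however, is locally bounded away from a discrete set. We conclude:

**Lemma 5.** *For all $\alpha$ with $\operatorname{Re}\alpha\ge4$, apart from a countable set, $Z_k(s;\alpha)$ cannot be continued meromorphically across any segment of the line $\sigma=\frac12$. In particular, its radius of meromorphy about any point $s_1$ with $\operatorname{Re}s_1>1$ is at most $\operatorname{Re}s_1-\frac12$.*

&nbsp;

**9.** We now prepare the return to the critical line. Let
$$
f(z,\alpha)=\sum_{n\ge0}c_n(\alpha)z^n
$$
be holomorphic for $|z|<2$ and $\operatorname{Re}\alpha>-\frac14$, and suppose that it is $\ll(1+|\alpha|)^A$ there for some $A$. Let $R(\alpha)\in[2,\infty]$ be the radius of the largest disc about $0$ to which $f(\cdot,\alpha)$ continues meromorphically. Dividing by a constant multiple of $(1+\alpha)^A$ does not alter $R$, so we may assume $|c_n(\alpha)|\le1$.

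Let $R_j(\alpha)$ be the radius of the largest such disc containing at most $j$ poles, counted with multiplicity. Then $R_j$ increases to $R$. Hadamard's theorem [8] states that the Hankel determinants $H_{n,j}=\det(c_{n+l+l'})_{0\le l,l'<j}$ satisfy
$$
\limsup_{n\to\infty}|H_{n,j}|^{1/n}=(R_0R_1\cdots R_{j-1})^{-1}.
$$
Consequently the functions
$$
U_j(\alpha)=\limsup_{n\to\infty}\frac1{jn}\log|H_{n,j}(\alpha)|
$$
decrease to $-\log R(\alpha)$ as $j\to\infty$. In particular, $R$ is Borel measurable.

Each $H_{n,j}$ is holomorphic in $\alpha$ and bounded by $j!$. By the Brelot–Cartan theorem [15, Section 3.4], the upper semicontinuous regularization $U_j^*$ is subharmonic, the constant $-\infty$ being allowed, and equals $U_j$ outside a polar set. The decreasing limit $U=\lim U_j^*$ is therefore subharmonic in $\operatorname{Re}\alpha>-\frac14$, and
$$
-\log R\le U\quad\text{everywhere},\qquad -\log R=U\quad\text{quasi-everywhere}. \tag{9.1}
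$$

For $\operatorname{Re}\alpha>0$, let $P_\alpha(\tau)=\pi^{-1}\operatorname{Re}\alpha/|\alpha-i\tau|^2$ be the Poisson kernel. As $H_{n,j}$ is bounded, $\log|H_{n,j}|$ is majorized by the Poisson integral of its boundary values. Fatou's lemma gives
$$
U_j(\alpha)\le\int_{\mathbb R} U_j(i\tau)P_\alpha(\tau)\,d\tau.
$$
The right side is harmonic or identically $-\infty$, so it majorizes $U_j^*$ too. By monotone convergence,
$$
U(\alpha)\le-\int_{\mathbb R}\log R(i\tau)\,P_\alpha(\tau)\,d\tau,\qquad\operatorname{Re}\alpha>0. \tag{9.2}
$$

If $R=\infty$ on a non-polar set, then $U=-\infty$ on a non-polar set. This forces $U$ to be identically $-\infty$ [15, Section 3.5], and hence $R=\infty$ everywhere.

Suppose instead that $R(i\tau)\ge X$ for almost all $\tau$, with $X$ finite. Then $U\le-\log X$ in $\operatorname{Re}\alpha>0$, by (9.2). The same holds on the imaginary axis, because a half-plane is not thin at any of its boundary points [15, Section 3.8].

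If in addition $R(\alpha)\le X$ at one point with $\operatorname{Re}\alpha>0$, then $U$ attains the value $-\log X$ there. By the maximum principle it is constant in that half-plane. Upper semicontinuity gives $U(i\tau)=-\log X$ for every $\tau$, and (9.1) applies. We collect these facts:

**Lemma 6.** *With $f$ and $R$ as above, the following hold.*

(i) *For $\operatorname{Re}\alpha>0$ we have $\log R(\alpha)\ge\int_{\mathbb R}\log R(i\tau)P_\alpha(\tau)\,d\tau$.*

(ii) *If $R(i\tau)=\infty$ on a non-polar set of $\tau$, then $R(\alpha)=\infty$ for every $\alpha$.*

(iii) *If $R(i\tau)\ge X$ for almost all $\tau$, then $R(\alpha)\ge X$ whenever $\operatorname{Re}\alpha\ge0$. If, moreover, $R(\alpha)\le X$ for some $\alpha$ with $\operatorname{Re}\alpha>0$, then $R(i\tau)=X$ for quasi-every $\tau$.*

*The same assertions hold for the radius of holomorphy.*

For the last statement one uses $U_1^*$ in place of $U$.

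&nbsp;

**10.** The pole of $\zeta$ prevents $Z(s;\mathbf x)$ from being holomorphic in the shifts throughout a half-plane. We therefore let $Z^*(s;\mathbf x)$ and $Z_k^*(s;\alpha)$ be the same integrals with each of the $2k$ zeta-factors replaced by
$$
\zeta^*(w)=\zeta(w)\big(1-e^{1-\sqrt w}\big).
$$
This function is holomorphic and $\ll1+|w|$ for $\operatorname{Re}w>\frac14$. Hence $Z^*(s;\mathbf x)$ is holomorphic in all its variables, and $\ll\prod_j(1+|x_j|)$, for $\sigma>2k+2$ and $\operatorname{Re}x_j>-\frac14$.

Further, $|e^{-\sqrt w}|\le e^{-\sqrt{|w|/2}}$. Thus $Z-Z^*$ is entire in $s$ whenever no $\operatorname{Re}x_j$ equals $\frac12$, and the two functions then have the same radii of meromorphy and of holomorphy. Lemma 6 applies to
$$
f(z,\alpha)=Z_k^*(s_1+z;\alpha),\qquad\operatorname{Re}s_1\ge2k+4, \tag{10.1}
$$
and likewise to $Z^*(s_1+z;\mathbf x)$ in each shift separately.

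Suppose that $Z_k(s;i\tau)$ were meromorphic in $\mathbb C$ for a non-polar set of $\tau$. By Lemma 6(ii) the same would hold for every $\alpha$ with $\operatorname{Re}\alpha\ge4$, contrary to Lemma 5.

Suppose next that $Z(s;\mathbf x)$ were meromorphic in $\mathbb C$ for a set of $\mathbf x\in(i\mathbb R)^{2k}$ of positive measure; the set of all such $\mathbf x$ is Borel, by Hadamard's formula. By Fubini's theorem and Lemma 6(ii), there would be a set of $(x_2,\dots,x_{2k})$ of positive measure on which $Z^*$ is meromorphic in $\mathbb C$ for every $x_1$ with $\operatorname{Re}x_1\ge0$. Fixing any such $x_1$ and repeating the argument with $x_2,\dots,x_{2k}$, we would reach every $\mathbf x$ with all $\operatorname{Re}x_j\ge0$. This again contradicts Lemma 5. We have established

**Theorem 1.** *Let $k\ge3$. The set of real $\tau$ for which $Z_k(s;i\tau)$ continues meromorphically to $\mathbb C$ is polar, and so has Hausdorff dimension zero. The set of $\mathbf x\in(i\mathbb R)^{2k}$ for which $Z(s;\mathbf x)$ continues meromorphically to $\mathbb C$ has Lebesgue measure zero.*

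&nbsp;

**11.** We now locate the obstruction. In (10.1) take $s_1=X$ real and large, and denote the radius of meromorphy by $R_X$. Trivially $\beta_k(\tau)\le2k+1$ and $R_X(i\tau)\ge X-\beta_k(\tau)$. Moreover $X-R_X(i\tau)$ increases to $\beta_k(\tau)$ as $X\to\infty$, so $\beta_k$ is measurable.

Let $\alpha=4+iy$ be outside the exceptional set of Lemma 5. Then $R_X(\alpha)\le X-\frac12$, and Lemma 6(i) gives
$$
\int_{\mathbb R}X\log\frac{X-\beta_k(\tau)}{X-\frac12}\,P_{4+iy}(\tau)\,d\tau\le0.
$$
The factor in front of the kernel is bounded below, uniformly for large $X$, and tends to $\frac12-\beta_k(\tau)$. By Fatou's lemma,
$$
\int_{\mathbb R}\beta_k(\tau)P_{4+iy}(\tau)\,d\tau\ge\tfrac12. \tag{11.1}
$$

Thus the non-negative function $g=2k+1-\beta_k$ satisfies $\int gP_{4+iy}\,d\tau\le2k+\frac12$ for almost all $y$. Let $I$ be an interval of length $L\ge1$, and integrate this inequality over the $y$ within distance $\sqrt L$ of $I$. For each $\tau\in I$ the kernel integrates to at least $\frac2\pi\arctan(\frac14\sqrt L)$. Hence $\int_Ig\,d\tau\le(2k+\frac12)L+O_k(\sqrt L)$, and we have

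**Theorem 2.** *Let $k\ge3$. For every interval $I$ of length $L\ge1$,*
$$
\frac1L\int_I\beta_k(\tau)\,d\tau\ge\frac12-O_k(L^{-1/2}).
$$
*In particular, for each $\delta>0$ the set of $\tau$ with $\beta_k(\tau)>\frac12-\delta$ has positive lower density.*

For the sixth moment, Hölder's inequality and the bound $\int_0^T|\zeta(\frac12+it)|^6dt\ll T^{5/4+\varepsilon}$, a consequence of [9], give $\beta_3\le\frac54$. Hence $\beta_3(\tau)>0$ on a set of lower density at least $\frac25$. For these shifts Motohashi's prediction about the imaginary axis holds unconditionally.

Assume now that $\beta_k(\tau)\le\frac12$ for almost all $\tau$. Take $s_1=\frac12+i\kappa+X$ in (10.1), with $\kappa$ real and $X\ge2k+4$. The first part of Lemma 6(iii) shows that $Z_k(s;i\tau)$ is meromorphic in $|s-s_1|<X$ for every $\tau$. Letting $X\to\infty$, we see that it is meromorphic in $\sigma>\frac12$.

Next fix $X=2k+4$. By Lemma 5 the second part of Lemma 6(iii) applies, so $R(i\tau)=X$ for quasi-every $\tau$. The closed disc $|s-s_1|\le X$ meets the line $\sigma=\frac12$ only at $\frac12+i\kappa$. A meromorphic continuation to a neighbourhood of this point would therefore give $R(i\tau)>X$. Taking the union of the exceptional sets over rational $\kappa$, we obtain

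**Theorem 3.** *Let $k\ge3$, and suppose that $Z_k(s;i\tau)$ continues meromorphically to $\sigma>\frac12$ for almost all real $\tau$. Then it does so for every real $\tau$, and for quasi-every $\tau$ the line $\sigma=\frac12$ is its natural boundary.*

*Consequently, and without any hypothesis, there is no domain properly containing the half-plane $\sigma>\frac12$ to which $Z_k(s;i\tau)$ continues meromorphically for almost all $\tau$.*

These theorems bear directly on error terms. Suppose that the moment over $[1,T]$ corresponding to $Z_k(s;i\tau)$ equals a finite sum of terms $cT^w(\log T)^j$, with an error $O(T^\vartheta)$. Then $\beta_k(\tau)\le\vartheta$, by partial integration.

By Theorem 2, such a formula with a given $\vartheta<\frac12$ fails for a positive proportion of $\tau$, whatever secondary terms are admitted. By Theorem 3, if formulas with error $O(T^{1/2+\varepsilon})$ hold for almost all $\tau$, then the exponent $\frac12$ is best possible for quasi-every $\tau$.

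REMARK 3. With Hardy's function $\mathcal Z$, the product $\zeta(\frac12+i\tau+it)\zeta(\frac12+i\tau-it)$ equals $\mathcal Z(t+\tau)\mathcal Z(t-\tau)$ times a factor with an asymptotic expansion $(t/2\pi)^{-i\tau}(1+c_1t^{-1}+\cdots)$. Multiplication by such a factor, or by its inverse, preserves half-planes of meromorphy and natural boundaries. Thus our assertions on $Z_k(s;i\tau)$ also hold for the real integrand
$$
\mathcal Z(t)^4\{\mathcal Z(t+\tau)\mathcal Z(t-\tau)\}^{k-2},
$$
which is non-negative when $k$ is even.

&nbsp;

**12.** Finally we take $k=3$ and turn to exceptional eigenvalues. For $J\subset\{1,\dots,6\}$ put $x_J=\sum_{j\in J}x_j$. Let $\frac12\le\vartheta<1$. Assume that for almost all $\mathbf x\in(i\mathbb R)^6$ there are constants $c_J(\mathbf x)$ such that, for every $\varepsilon>0$,
$$
\int_1^T\zeta_{\mathbf x}(t)\,dt=\sum_Jc_J(\mathbf x)T^{1-x_J}+O_{\mathbf x,\varepsilon}(T^{\vartheta+\varepsilon}). \tag{12.1}
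$$
The conjecture of [1], taken with fixed imaginary shifts of arbitrary size, asserts this with $\vartheta=\frac12$ and twenty explicit coefficients. We need neither their values nor any uniformity in $\mathbf x$.

By (12.1), the function
$$
Z^*(s;\mathbf x)\prod_J(s-1+x_J) \tag{12.2}
$$
is holomorphic in $\sigma>\vartheta$ for almost all imaginary $\mathbf x$. We apply the first part of Lemma 6(iii) to its radius of holomorphy about a large real point, one shift at a time as in Section 10. It follows that (12.2) is holomorphic in $\sigma>\vartheta$ whenever all $\operatorname{Re}x_j\ge0$.

Choose
$$
\mathbf x=(0,0,\alpha,\ v+\nu,v-\nu,\alpha'),\qquad \nu,v\in i\mathbb R,\quad\operatorname{Re}\alpha,\operatorname{Re}\alpha'\ge4,
$$
and let $\mathbf x'$ be obtained by interchanging its two halves. Then
$$
Z(s-v;\mathbf x)+Z(s-v;\mathbf x')=\sum_{a,b}a^{-\frac12-\alpha}b^{-\frac12-\alpha'}Y(s;a,b).
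$$
The left side is holomorphic for $\vartheta<\sigma<1$, because the zeros of the product in (12.2) have real part $1$ or at most $-3$.

Let $\vartheta<s_0<1$. We multiply by $s-s_0$ and pass to the limit along the second path in (5.1). By Lemma 3 and dominated convergence,
$$
\sum_{a,b}a^{-\frac12-\alpha}b^{v-\frac12-\alpha'}\mathcal R(a,b)=0.
$$
As $\alpha$ and $\alpha'$ are arbitrary in their half-planes, it follows that
$$
\mathcal R(a,b)=0\qquad\text{for all }a,b\ge1\text{ and all }\nu,v\in i\mathbb R. \tag{12.3}
$$

Suppose that $\lambda(s_0)$ is an eigenvalue on some $\Gamma_0(N)$. We may assume that it has an even eigenfunction. Indeed, let $u$ be an odd one with $\varrho_u(n_0)\ne0$, and take a prime $l\equiv3\bmod4$ not dividing $Nn_0$. The twist of $u$ by the Legendre symbol modulo $l$ is a non-zero even cusp form on $\Gamma_0(Nl^2)$ with the same eigenvalue.

Let $\{u_j\}$ be an orthonormal basis of the even part of the eigenspace on $\Gamma_0(N)$. The expression
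$$
\sum_{l|N}\mu(l)l^{-\frac12-\nu}\mathcal R(1,N/l),
$$
computed on $\Gamma_0(N)$, is holomorphic in $(\nu,v)$ for $\nu\ne\pm\frac12$. By (12.3) it vanishes identically. Hence (6.1) and (6.2) give, for large $\operatorname{Re}\nu$ and $\operatorname{Re}v$,
$$
\sum_{m,n\ge1}\frac{d(m)}{m^{\frac12+\nu}n^{\frac12+v}}\sum_j\overline{\varrho_j(m)}\varrho_j(n)=0.
$$
Every coefficient of this double Dirichlet series must vanish. Taking $m=n$, we get $\sum_j|\varrho_j(n)|^2=0$ for all $n$, which is impossible. We have proved

**Theorem 4.** *Let $\frac12\le\vartheta<1$, and suppose that the sixth moment formula (12.1) holds for almost all imaginary shifts. Then, for every $N$, each non-zero eigenvalue of the Laplacian on $\Gamma_0(N)\backslash\mathbb H$ is at least $\vartheta(1-\vartheta)$. In particular, the shifted sixth moment conjecture with error $O(T^{1/2+\varepsilon})$ implies Selberg's eigenvalue conjecture for all Hecke congruence subgroups.*

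Any $\vartheta<\frac{39}{64}$ in (12.1) would already improve the bound of Kim and Sarnak [12] for these groups. The proof uses only the holomorphy of (12.2), so it is enough to have (12.1) with all smooth weights $g(t/T)$, $g\in C_c^\infty(0,\infty)$.

**Problems:**

(1) Is $\tau=0$ outside the exceptional sets of Theorems 1 and 3? Sections 9–11 alone cannot decide this, since they apply equally to $\alpha Z_k(s;\alpha)$.

(2) Can one prove unconditionally that $\beta_k(\tau)\ge\frac12$ for almost every $\tau$?

(3) Does (12.1) with $\vartheta=\frac12$ also imply the Ramanujan conjecture for Maass forms at the finite places?

## References

[1] J.B. Conrey, D.W. Farmer, J.P. Keating, M.O. Rubinstein and N.C. Snaith. Integral moments of $L$-functions. Proc. London Math. Soc. (3), **91** (2005), 33–104.

[2] A. Diaconu, P. Garrett and D. Goldfeld. Natural boundaries and integral moments of $L$-functions. In: *Multiple Dirichlet Series, $L$-functions and Automorphic Forms*, Progr. Math., vol. 300, Birkhäuser, 2012.

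[3] A. Diaconu, D. Goldfeld and J. Hoffstein. Multiple Dirichlet series and moments of zeta and $L$-functions. Compositio Math., **139** (2003), 297–360.

[4] A. de Faveri and M. Pandey. The sixth moment of the Riemann zeta function. arXiv:2610.01035.

[5] D. Goldfeld and P. Sarnak. Sums of Kloosterman sums. Invent. math., **71** (1983), 243–250.

[6] A. Good. The convolution method for Dirichlet series. Contemp. Math., **53** (1986), 207–214.

[7] J. Guo. On the positivity of the central critical values of automorphic $L$-functions for $\mathrm{GL}(2)$. Duke Math. J., **83** (1996), 157–190.

[8] J. Hadamard. Essai sur l'étude des fonctions données par leur développement de Taylor. J. Math. Pures Appl. (4), **8** (1892), 101–186.

[9] D.R. Heath-Brown. The twelfth power moment of the Riemann zeta-function. Quart. J. Math. Oxford (2), **29** (1978), 443–462.

[10] A. Ivić. On the Mellin transforms of powers of Hardy's function. arXiv:1001.1824.

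[11] H. Iwaniec. *Spectral Methods of Automorphic Forms*. Second edition, Amer. Math. Soc., Providence, 2002.

[12] H.H. Kim. Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$, with Appendix 2 by H.H. Kim and P. Sarnak. J. Amer. Math. Soc., **16** (2003), 139–183.

[13] Y. Motohashi. A relation between the Riemann zeta-function and the hyperbolic Laplacian. Ann. Scuola Norm. Sup. Pisa (4), **22** (1995), 299–313.

[14] Y. Motohashi. The Riemann zeta-function and Hecke congruence subgroups. II. arXiv preprint, September 2007.

[15] T. Ransford. *Potential Theory in the Complex Plane*. Cambridge University Press, Cambridge, 1995.

[16] W. Rothstein. Ein neuer Beweis des Hartogsschen Hauptsatzes und seine Ausdehnung auf meromorphe Funktionen. Math. Z., **53** (1950), 84–95.
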